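# Connectivity of soft random geometric graphs without decay or monotonicity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penrose proved that a soft random geometric graph in $[0,1]^d$, $d\ge2$, is unlikely to be disconnected without having an isolated vertex, uniformly over a class of finite-range connection functions with a single length scale. We remove the restrictions on range, decay, scale and monotonicity. Our theorem holds uniformly over all radially nonincreasing connection functions, and over a much larger class that includes arbitrarily thin annuli. It holds for $k$-connectivity, which answers a question of Penrose, and its error term $O(1/\log n)$ is optimal for connectivity in the plane. We also prove the corresponding hitting-time theorem.

## 1. Introduction

Fix $d\ge2$ and $k\ge1$. A *connection function* is a Borel function $\phi:\mathbb R^d\to[0,1]$ with $\phi(x)=\phi(-x)$. Let $X_1,X_2,\dots$ be uniform in $[0,1]^d$ and let $\zeta_{ij}$, $i<j$, be uniform in $[0,1]$, all independent. The graph $G_n(\phi)$ has vertices $X_1,\dots,X_n$, with an edge $X_iX_j$ when $\zeta_{ij}<\phi(X_i-X_j)$.

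Call a vertex *low* if its degree is less than $k$, and let $W$ be the number of low vertices. Put

$$I_{n,k}(\phi)=n\int_{[0,1]^d}\mathbb P\Big[\mathrm{Po}\Big(n\int_{[0,1]^d}\phi(y-x)\,dy\Big)<k\Big]dx .$$

### 1.1 Previous results

Penrose [11] introduced a class $\Phi_{d,\eta}$. Its members satisfy, with $p=\sup\phi$ and some length $r$,

$$\eta p\,\mathbf 1\{|x|<r\}\le\phi(x)\le p\min\{1,\,3\eta^{-1}e^{-\eta(|x|/r)^\eta}\},\tag{1.1}$$

and must be radially nonincreasing if $d\ge3$. For $k=1$ he proved Poisson approximation for $W$ uniformly over this class.

His main theorem [11, Theorem 2.2] says that $\mathbb P[W=0,\ G_n(\phi)\text{ disconnected}]\to0$, uniformly over the subclass $\Phi^0_{d,\eta}$ of functions vanishing for $|x|>r/\eta$. He also proved a hitting-time theorem for step functions [11, Theorem 2.4], and he asked for the extension to $k$-connectivity.

The other results closest to ours are the following.

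- Mao and Anderson [8] treat the critical window in the square for dilates of one fixed integrable nonincreasing profile $g$ with $g(t)=o(t^{-2}\log^{-2}t)$.
- Iyer [5] gives a sufficient condition for connectivity for a fixed nonincreasing profile with polynomial decay. Its constant need not match the threshold for isolated vertices.
- Devroye and Fraiman [2] find the first-order threshold for a fixed kernel multiplied by $(\log n)/n$.
- Penrose [12] proves Poisson approximation for $W$ without a decay assumption, when expected degrees are comparable and $\sup\phi\le1-\varepsilon$. That paper does not prove connectivity.
- Galhotra, Mazumdar, Pal and Saha [3] locate the threshold up to a constant factor for sufficiently thick annuli on spheres of dimension at least two.
- For the hard model $\phi=\mathbf 1\{|x|\le r\}$, $k$-connectivity is treated in [10, 13]. Hu [4] treats it on spheres, with error $O(1/\log n)$ uniformly in the dimension.

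To my knowledge, [11] remains the strongest connectivity theorem that is uniform in the connection function.

### 1.2 New results

**Definition.** For $\eta\in(0,1]$, let $\mathcal F_{d,\eta}$ be the set of connection functions $\phi$ for which there are radial Borel functions $0\le\phi_-\le\phi\le\phi_+\le1$ with

$$\int_{[-1/2,1/2]^d}\phi_-\ \ge\ \eta\int_{|x|\le\sqrt d}\phi_+ .\tag{1.2}$$

The functions $\phi_\pm$ need not be monotone or continuous, and need not decay. For radial $\phi$, condition (1.2) only asks that a vertex at the centre of the cube see a fraction $\eta$ of the relevant mass of $\phi$.

**Theorem 1.** There is $C=C(d,\eta,k)$ such that the following hold for all $n\ge3$ and $\phi\in\mathcal F_{d,\eta}$, where $G=G_n(\phi)$ and $I=I_{n,k}(\phi)$.

(a) $\mathbb P[G\text{ has minimum degree at least }k\text{ but is not }k\text{-connected}]\le C/\log n$.

(b) $\big|\mathbb P[G\text{ is }k\text{-connected}]-e^{-I}\big|\le C/\log n$.

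(c) If $I\le n^{1/4}$, then $d_{TV}(W,\mathrm{Po}(I))\le C/\log n$. If $I>n^{1/4}$, then $\mathbb P[W\le n^{1/5}]\le C/\log n$.

**Theorem 2.** Let $(\phi_t)_{0\le t\le1}\subset\mathcal F_{d,\eta}$ be pointwise nondecreasing in $t$, with $\phi_0=0$ almost everywhere and $t\mapsto\int_{|x|\le\sqrt d}\phi_t$ continuous. Outside an event of probability at most $C(d,\eta,k)\log\log n/\log n$, the following holds simultaneously for all $t$: the graph $G_n(\phi_t)$ is $k$-connected if and only if its minimum degree is at least $k$.

Each of the following families lies in a single class $\mathcal F_{d,\eta'}$.

1. **All radially nonincreasing functions**, with $\eta'=(2\sqrt d)^{-d}$. For these, the constants depend only on $d$ and $k$. Rayleigh fading and all power laws are included.
2. **All radial functions supported in $\{|x|\le\rho\}$**, for any fixed $\rho<\sqrt d/2$.
3. **The whole class $\Phi_{d,\eta}$**, even without its radial assumption for $d\ge3$. Take $\phi_\pm$ from (1.1); both integrals in (1.2) then have order $p\min(r,1)^d$.

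Thus Theorems 1 and 2 contain Theorems 2.1–2.4 of [11]. They also cover the two examples singled out there as not covered: $\min(1,\varepsilon_n/|x|)$ and the indicator of an annulus.

**Proposition 3 (sharpness).** Let $k=1$.

(i) Without (1.2), the probability in Theorem 1(a) need not tend to zero, even for radial $\phi$.

(ii) For $d=2$, the order $1/\log n$ in Theorem 1(a) cannot be improved.

### 1.3 Method

The main tool is an exponential inequality for the component of a point (Lemma 3.1). It is valid for every connection function and contains a free weight. With indicators of cubes as weights, it gives uniqueness of the large component. With a large constant weight, it bounds the probability of a small component. This replaces the discretisation and path-counting arguments of [11], which need finite range.

Exploration by generations is standard [9], and exploration martingales in percolation go back to [1]. The count of very small components and the de-Poissonisation adapt arguments of [11]. The Stein coupling adapts [12]. The Riesz inequality plays the role that volume estimates of Brunn–Minkowski type play for the hard model [10].

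## 2. The Poisson model

Constants $c,C>0$ depend only on $d,\eta,k$ and may change from line to line. Throughout, $n$ is large in terms of these parameters, and $o(1)$ terms are uniform in $\phi$. We write $|S|$ for volume and $\#F$ for cardinality. Balls $B(x,r)$ are open, cubes are axis-parallel, and $\sigma_R$ is the uniform probability measure on $\{|z|=R\}$.

In Sections 2–7 the number of points is $\mathrm{Po}(n)$, and $n$ need not be an integer. We use the Mecke formula [6]: an expected sum over $j$-tuples of Poisson points equals the corresponding integral over $j$ points added to the process.

**Scaling.** Set $\phi$ and $\phi_\pm$ to zero for $|x|>\sqrt d$; this does not change the graph. Let $m=\int\phi_+$. The case $m=0$ is trivial, so assume $m>0$. Dilate space by $\ell=m^{-1/d}$. The vertices then form a Poisson process $\mathcal P$ of intensity $\Lambda=nm$ in $\Gamma=[0,\ell]^d$, and $\Lambda|\Gamma|=n$. Call the graph $G(\mathcal P)$.

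We keep the name $\phi$ for the dilated function and write $\Psi$ for the dilated $\phi_+$, so that

$$\phi\le\Psi\le1,\qquad \int\Psi=1.$$

Until Section 8 we assume

$$\tfrac12\log n\le\Lambda\le(\log n)^2.\tag{2.1}$$

In particular $\ell$ exceeds any fixed power of $\Lambda$.

**The radial minorant.** Fix $\rho\in[1/2,\sqrt d/2)$ with $\sigma_R([-1/2,1/2]^d)\le\eta/2$ for all $R\ge\rho$. By (1.2), $\int_{|x|\le\rho}\phi_-\ge\eta m/2$ before dilation. Define $r_0$ by $|B(0,r_0)|=\eta/4$. Let $\psi$ be the dilated $\phi_-$, restricted to $r_0\le|z|\le\rho\ell$.

Let $\mu$ be the image of $\psi(z)\,dz$ under $z\mapsto|z|$. It is a nonatomic measure on $[r_0,\rho\ell]$ with total mass in $[\eta/4,1]$.

Since $1/\sqrt d<1/(2\rho)$, we can fix $\kappa\in(0,1/(4\rho))$ and an open cap $U$ of the unit sphere, of diameter at most $\kappa$, such that $\kappa\le\theta_i\le1/(2\rho)-\kappa$ for all $\theta\in U$ and all $i$. Then

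$$x\in[0,s/2]^d,\quad 0<R\le\rho s,\quad\theta\in U\quad\Longrightarrow\quad x+R\theta\in[\kappa R,\ s-\kappa\rho s]^d.\tag{2.2}$$

Coordinate reflections preserve $\psi$ and $\Psi$. By reflecting $\Gamma$ and $\phi$ together, we may therefore assume that any one given point lies in $[0,\ell/2]^d$.

**Notation.** Functions on $\Gamma$ are extended by zero. For $y\in\Gamma$ put

$$Tg(y)=\int_\Gamma\phi(z-y)g(z)\,dz,\qquad D=T1.$$

By (2.2), $a\le D\le1$ on $\Gamma$, where $a=\eta\,\sigma_1(U)/4$. The expected number of isolated vertices is $I_1=\Lambda\int_\Gamma e^{-\Lambda D}$.

For a finite set $F\subset\Gamma$ and $z\in\Gamma$ put

$$h_F(z)=\prod_{y\in F}(1-\phi(z-y)),\qquad f_F=1-h_F,\qquad V(F)=\int_\Gamma f_F .$$

If $F$ is added to $\mathcal P$, it has no neighbour in $\mathcal P$ with probability $e^{-\Lambda V(F)}$.

For $s,t\in[0,1]$ let $s\diamond t=s(1-t)+t(1-s)$. This is the probability that independent Bernoulli variables with means $s$ and $t$ differ, so it satisfies the triangle inequality. Define

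$$H(x,y)=\int_\Gamma\phi(z-x)\phi(z-y)\,dz,\qquad \Delta(x,y)=\int_\Gamma\phi(z-x)\diamond\phi(z-y)\,dz .$$

Then $\Delta$ satisfies the triangle inequality, $\int_\Gamma H(x,y)\,dy\le1$, and

$$\Delta(x,y)=D(x)+D(y)-2H(x,y),\qquad V(\{x,y\})=\tfrac12\big(D(x)+D(y)+\Delta(x,y)\big).\tag{2.3}$$

**Lemma 2.1.**

(a) If $g_1,g_2:\mathbb R^d\to[0,1]$ have integrals at most $M$, where $M\ge1$, then $\int g_1\,(\sigma_R*g_2)\le CM^2R^{-1/2}$.

(b) $\Psi*\Psi(u)\le C|u|^{-1/2}$, and $H(x,y)\le\Psi*\Psi(x-y)$.

(c) A slab of width $w$ has $\sigma_R$-measure at most $C(w/R)^{1/2}$. Moreover $|D(x)-D(y)|\le C|x-y|^{1/2}$.

*Proof.* (a) Since $d\ge2$, we have $|\widehat{\sigma_R}(\xi)|\le C(R|\xi|)^{-1/2}$ [14, Chapter VIII]. Apply Plancherel's formula, using $|\hat g_i|\le M$ on $|\xi|\le1$ and $\|g_i\|_2^2\le M$ on $|\xi|>1$.

(b) The function $\Psi*\Psi$ is radial, so $\Psi*\Psi(u)=\int\Psi\,(\sigma_{|u|}*\Psi)$. Apply (a). The second claim follows from $\phi\le\Psi$.

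(c) One coordinate of a uniform unit vector has density at most $C(1-t^2)^{-1/2}$, which gives the slab bound. The symmetric difference of $\Gamma-x$ and $\Gamma-y$ lies in $2d$ slabs of width $|x-y|$. Finally $\int\Psi(z)|z|^{-1/2}dz\le C$, because $\Psi\le1$ and $\int\Psi=1$. ∎

## 3. An exponential inequality

**Lemma 3.1.** Fix $x\in\Gamma$. Let $\mathcal C=\mathcal C(x)$ be the component of $x$ in $G(\mathcal P\cup\{x\})$, and write $f=f_{\mathcal C}$ and $h=h_{\mathcal C}$. For every bounded measurable $w:\Gamma\to[0,\infty)$,

$$\mathbb E\exp\Big(\Lambda\int_\Gamma f\,\big(1-e^{-T(wh)}\big)-\int_\Gamma wf\Big)\le1.\tag{3.1}$$

Also

$$\mathbb E\exp\big(\#\mathcal C-1-(e-1)\Lambda V(\mathcal C)\big)\le1.\tag{3.2}$$

Given $\mathcal C$, the remaining points form a Poisson process of intensity $\Lambda h$.

*Proof.* We first prove a one-step inequality. Let $\nu$ be a finite nonatomic measure on $\Gamma$, and let $g\ge0$ be bounded. For a finite set $\xi$ put

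$$\alpha(\xi)=\int\big(1-e^{-T(gh_\xi)}\big)d\nu,\qquad \beta(\xi)=\int_\Gamma gf_\xi .$$

Adding a new point $y$ gives

$$\alpha(\xi\cup\{y\})\le\alpha(\xi),\qquad \beta(\xi\cup\{y\})=\beta(\xi)+T(gh_\xi)(y).$$

Let $\xi_t$ be Poisson with intensity $t\nu$, and set

$$M(t)=\mathbb E\,e^{t\alpha(\xi_t)-\beta(\xi_t)}=e^{-t\nu(\Gamma)}\sum_{q\ge0}\frac{t^q}{q!}\int e^{t\alpha-\beta}\,d\nu^{\otimes q}.$$

Since $\alpha$ and $\beta$ are bounded, we may differentiate term by term. The two relations above give

$$M'(t)\le\mathbb E\Big[e^{t\alpha(\xi_t)-\beta(\xi_t)}\Big(\alpha(\xi_t)+\int\big(e^{-T(gh_{\xi_t})}-1\big)d\nu\Big)\Big]=0 .$$

Hence

$$\mathbb E\,e^{\alpha(\xi_1)-\beta(\xi_1)}\le1.\tag{3.3}$$

Now let $\mathcal C_j$ be the set of vertices at graph distance $j$ from $x$. Let $f_j,h_j$ be the functions attached to $\mathcal C_0\cup\dots\cup\mathcal C_j$, with $f_{-1}=0$ and $h_{-1}=1$.

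By Poisson thinning and induction, given $\mathcal C_0,\dots,\mathcal C_j$, the undiscovered points are Poisson with intensity $\Lambda h_{j-1}$, and their edges to $\mathcal C_j$ are unexamined. Stopping at the first empty generation proves the last assertion of the lemma. It also follows that $\mathcal C_{j+1}$ is conditionally Poisson with intensity $\Lambda(f_j-f_{j-1})$.

Apply (3.3) with this intensity and $g=wh_j$. It shows that

$$\exp\sum_{j=0}^{q-1}\Big(\Lambda\int(f_j-f_{j-1})\big(1-e^{-T(wh_{j+1})}\big)-\int w\,(f_{j+1}-f_j)\Big),\qquad q\ge0,$$

is a supermartingale starting at 1. The exploration ends almost surely, and $h_{j+1}\ge h$. So the final value is at least the random variable in (3.1), and Fatou's lemma proves (3.1).

In the same way, (3.2) follows from the martingale $\exp\sum_{j<q}\big(\#\mathcal C_{j+1}-(e-1)\Lambda\int(f_j-f_{j-1})\big)$. ∎

## 4. Isoperimetry for jumps of one fixed length

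Let $f:\Gamma\to[0,1]$ be Borel and let $h=1-f$. For a cube $Q\subset\Gamma$ define

$$\omega_Q(z)=\int_{Q\cap(Q-z)}f(x)\diamond f(x+z)\,dx,\qquad \bar\omega_Q(R)=\int\omega_Q\,d\sigma_R,\qquad \mathcal D(Q)=\int\bar\omega_Q\,d\mu .$$

Clearly $\omega_Q(-z)=\omega_Q(z)$. Convexity of $Q$ and the triangle inequality give

$$\omega_Q(qz)\le q\,\omega_Q(z)\qquad(q\in\mathbb N).\tag{4.1}$$

If $Q$ is partitioned into cubes $Q_i$ of side $u$, then counting only pairs that lie in a common $Q_i$ gives

$$2\sum_i\int_{Q_i}f\int_{Q_i}h\ \le\ \int_{[-u,u]^d}\omega_Q(z)\,dz.\tag{4.2}$$

**Lemma 4.1.** If $Q$ has side $s$ and $0<R\le\rho s$, then for every $z\in\mathbb R^d$,

$$\omega_Q(z)\le C(1+|z|/R)\,\bar\omega_Q(R).$$

*Proof.* Translate so that $Q=[0,s]^d$, and let $Q'=[\kappa R,s-\kappa R]^d$. We first prove the bound for $\omega_{Q'}$.

Let $\theta_1,\theta_2$ be independent and uniform on $U$. The map $(\theta_1,\theta_2)\mapsto\theta_1-\theta_2$ is a submersion wherever $\theta_1\ne\pm\theta_2$, because two distinct tangent hyperplanes span $\mathbb R^d$. So the law of $\theta_1-\theta_2$ dominates $c$ times Lebesgue measure on some fixed ball $B(z_0,2\gamma)$, with $0<\gamma\le\kappa$.

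Let $P=Q'\cap[0,s/2+\kappa R]^d$. For $x\in P$, both $x+R\theta_1$ and $x+R\theta_1-R\theta_2$ lie in $Q$, by the choice of $U$. Put

$$E(x)=\mathbb E\big[f(x)\diamond f(x+R\theta_1-R\theta_2)\big].$$

The triangle inequality through $x+R\theta_1$ gives

$$\int_PE\le2\,\mathbb E\,\omega_Q(R\theta_1)\le C\bar\omega_Q(R).$$

Suppose $|z|\le\gamma R$, $x\in Q'\cap[0,s/2]^d$ and $x+z\in Q'$. Then $x,x+z\in P$. Average the triangle inequality over an intermediate point in

$$B(x+Rz_0,\gamma R)\subset B(x+z+Rz_0,2\gamma R).$$

This yields $f(x)\diamond f(x+z)\le C(E(x)+E(x+z))$. Integrate over $x$, and treat the other half-size subcubes of $Q$ by reflection. We obtain $\omega_{Q'}(z)\le C\bar\omega_Q(R)$ for $|z|\le\gamma R$. By (4.1),

$$\omega_{Q'}(z)\le C(1+|z|/R)\,\bar\omega_Q(R)\qquad\text{for all }z.$$

Finally, split the integral defining $\omega_Q(z)$ into $4^d$ parts, according to which half-size subcubes contain $x$ and $x+z$. For one such part, let $U_1,U_2$ be the corresponding reflections of $U$. For $\theta_i\in U_i$, (2.2) puts $x+R\theta_1$ and $x+z+R\theta_2$ in $Q'$. So this part is at most

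$$\omega_Q(R\theta_1)+\omega_{Q'}(z+R\theta_2-R\theta_1)+\omega_Q(R\theta_2).$$

Average over $\theta_1$ and $\theta_2$. ∎

**Corollary 4.2.** There is a constant $c_0>0$ such that, if $Q$ has side $s$, $0<R\le\rho s$ and $v=\int_Qf\in(0,s^d/2]$, then

$$\bar\omega_Q(R)\ge c_0\,v\min(1,Rv^{-1/d}).$$

*Proof.* Partition $Q$ into equal cubes $Q_i$ of side $u$, with $2v\le u^d\le2^{d+1}v$. Each has $\int_{Q_i}h\ge u^d/2$. By (4.2), some $z\in[-u,u]^d$ has $\omega_Q(z)\ge2^{-d}v$. Apply Lemma 4.1. ∎

We now link $\mathcal D$ to Lemma 3.1. We have $T(\mathbf 1_Qh)\le1$, and $1-e^{-t}\ge t/2$ on $[0,1]$. Since $\phi$ is symmetric and $\phi\ge\psi$,

$$\int_\Gamma f\big(1-e^{-T(\mathbf 1_Qh)}\big)\ge\frac12\int_Q\!\int_Q\phi(z-y)f(y)h(z)\,dz\,dy\ge\frac14\mathcal D(Q).$$

Hence, for $f=f_{\mathcal C(x)}$ and each fixed cube $Q$,

$$\mathbb E\exp\Big(\frac\Lambda4\mathcal D(Q)-\int_Qf\Big)\le1.\tag{4.3}$$

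## 5. Uniqueness of the large component

**Proposition 5.1.** There is a constant $K\geq1$ such that, with probability at least $1-n^{-k-1}$, at most one component $\mathcal C$ of $G(\mathcal P)$ has $V(\mathcal C)>K$.

*Proof.* Fix $x$, and write $f,h,V$ for the quantities attached to $\mathcal C(x)$.

There are at most $n^C$ cubes in $\Gamma$ with corners on the grid of mesh $\ell/\lceil n\rceil^2$. Every cube $Q\subset\Gamma$ of side at least 1 contains such a cube $Q_0$ with $|Q\setminus Q_0|\le1$, and then $\mathcal D(Q)\le\mathcal D(Q_0)+2$. Apply Markov's inequality to (4.3), take a union bound, and use $\Lambda\ge\frac12\log n$. With probability at least $1-n^{-k-3}$,

$$\mathcal D(Q)\le\frac4\Lambda\int_Qf+C_1\qquad\text{for all cubes }Q\subset\Gamma\text{ of side at least }1,\tag{5.1}$$

where $C_1$ is a constant. We show deterministically that (5.1) and $V>K$ imply $\int_\Gamma h=o(|\Gamma|)$. Put

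$$R_*=\Lambda^{3/4},\qquad v_0=(R_*/\sqrt d)^d .$$

Since $d\ge2$, we have $v_0/\Lambda\to\infty$.

**Step 1: $V>v_0$.** Suppose $1\le V\le v_0$. Corollary 4.2 gives $\mathcal D(\Gamma)\ge cV^{1-1/d}$, while $V/\Lambda\le\Lambda^{-1/4}V^{1-1/d}$. So (5.1) forces $V\le C$. Choose $K$ larger than this constant.

**Step 2: choice of a scale.** We choose $R_1,R_2$ with $R_*\le R_1\le R_2\le\min(CR_1,\rho\ell)$.

*Case A: $\mu[0,R_*]\ge\eta/8$.* Take $R_1=R_2=R_*$.

*Case B: $\mu[0,R_*]<\eta/8$.* Choose $R'$ with $\mu(R_*,R']=\eta/16$. Then $\mu(R',\rho\ell]\ge\eta/16$. By (2.1), we can divide $(R_*,R']$ into at least $c\log n$ intervals, each of mass at least $5/(c_0\Lambda)$. The product of their endpoint ratios is $R'/R_*\le n$. So one of them, $(R_1,R_2]$, has $R_2\le CR_1$.

In both cases put $s=R_2/\rho\le\ell$ and $v=(R_1/\sqrt d)^d$. Then $cs^d\le v\le s^d/2$.

**Step 3: every cube $Q\subset\Gamma$ of side at least $s$ has $\int_Qf>v$.** Suppose such a cube has $t=\int_Qf\in[v_0,v]$.

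In Case A we have $t=v_0$, and Corollary 4.2 for $R\in[r_0,R_*]$ gives $\mathcal D(Q)\ge ct\Lambda^{-3/4}\ge5t/\Lambda$. In Case B, the same corollary for $R\in(R_1,R_2]$ gives $\mathcal D(Q)\ge5t/\Lambda$. Both contradict (5.1), because $t/\Lambda\ge v_0/\Lambda>C_1$.

So $\int_Qf$ avoids $[v_0,v]$ on this family of cubes. By Step 1 it exceeds $v$ at $Q=\Gamma$. Every cube in the family can be deformed continuously to $\Gamma$ within the family, and $\int_Qf$ varies continuously. The claim follows.

**Step 4: $h$ is small.** By (5.1), $\mathcal D(\Gamma)\le5|\Gamma|/\Lambda$. Hence some $R\in[r_0,\rho\ell]$ has $\bar\omega_\Gamma(R)\le C|\Gamma|/\Lambda$, and in Case B we can take $R>R'\ge R_2$. In either case $s/R\le C\Lambda^{3/4}$. By Lemma 4.1,

$$\omega_\Gamma(z)\le C\Lambda^{-1/4}|\Gamma|\qquad\text{for }z\in[-2s,2s]^d.$$

Partition $\Gamma$ into equal cubes of side in $[s,2s]$. Step 3 and (4.2) give $2v\int_\Gamma h\le Cs^d\Lambda^{-1/4}|\Gamma|$. Thus $\int_\Gamma h\le C\Lambda^{-1/4}|\Gamma|$.

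**Conclusion.** Given $\mathcal C(x)$, the number of other points is Poisson with mean $\Lambda\int h$. When (5.1) holds and $V>K$, this mean is $o(n)$. By the Mecke formula, outside probability $n(n^{-k-3}+e^{-cn})$, every component with $V>K$ omits at most $n/5$ points. Two such components would force $\#\mathcal P\le2n/5$, which has probability at most $e^{-cn}$. ∎

## 6. Small components

Fix $K$ as in Proposition 5.1. Call a component $\mathcal C$ *small* if $\#\mathcal C\ge2$ and $V(\mathcal C)\le K$.

**Proposition 6.1.** The expected number of small components of $G(\mathcal P)$ is at most $CI_1/\Lambda+n^{-c}$.

The proof needs two deterministic lemmas.

### 6.1 Points with nearly equal neighbourhoods

By Lemma 2.1(b), fix a constant $A$ with $\Psi*\Psi(u)\le a/2$ for $|u|\ge A$. Call $x\in\Gamma$ a *corner point* if none of its coordinates lies in $[3A,\ell-3A]$. The set of corner points has bounded volume. Put

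$$Y_t(x)=\{y\in\Gamma:\Delta(x,y)\le t\}.$$

**Lemma 6.2.** If $x$ is not a corner point and $0\le t<a$, then $|Y_t(x)|\le Ct^2$.

*Proof.* If $|x-y|\ge A$, then $\Delta(x,y)\ge a$ by (2.3). So $Y_t(x)\subset B(x,A)$. Choose $i$ with $x_i\in[3A,\ell-3A]$, and any $j\ne i$. By Fubini's theorem, it suffices to show that each section of $Y_t(x)$ parallel to $\mathrm{span}(e_i,e_j)$ has diameter at most $8At/a$.

Let $y$ and $y+v$ be distinct points of one section. Then $\Delta(y,y+v)\le2t$ and $|v|\le2A$. Assume $y\in[0,\ell/2]^d$, and define $\omega_\Gamma$ using the function $g=\phi(\cdot-y)$ in place of $f$. Then $\omega_\Gamma(v)\le\Delta(y,y+v)\le2t$.

Put $q=\lceil A/|v|\rceil$ and $u=\pm qv$, with the sign chosen so that $u_j\ge0$. Then $A\le|u|\le2A$, and (4.1) gives

$$\omega_\Gamma(u)\le2qt\le4At/|v|.$$

For a lower bound, consider $z=y+R\theta$ with $\theta\in U$ and $R\le\rho\ell$. We have $y_i\ge2A$, $u_j\ge0$ and $\kappa\rho\ell\ge2A$. By (2.2), both $z$ and $z+u$ lie in $\Gamma$. The integral of $g$ over these points $z$ is at least $a$. Therefore

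$$\omega_\Gamma(u)\ge\int_{\Gamma\cap(\Gamma-u)}g(z)\big(1-g(z+u)\big)dz\ge a-\Psi*\Psi(u)\ge a/2 .$$

Thus $|v|\le8At/a$. ∎

Fix a constant $\tau\in(0,a)$ so small that $|Y_t(x)|\le t/4$ for all $t\le\tau$ and all non-corner $x$. For such $x$ we also have

$$\int_{Y_\tau(x)}e^{-\Lambda\Delta(x,y)/4}dy=\int_0^\infty\frac\Lambda4e^{-\Lambda t/4}\,|Y_{\min(t,\tau)}(x)|\,dt\le C\Lambda^{-2}.\tag{6.1}$$

### 6.2 A lower bound on the cost of other small components

Define

$$J(F)=\int_\Gamma f_F\big(1-e^{-\sqrt\Lambda\,Th_F}\big),\qquad D^*(x)=\min\{D(y):y\in\Gamma,\ |y-x|\le\Lambda^5\}.$$

**Lemma 6.3.** There is a constant $c_1>0$ with the following property. If $1\le\#F\le\Lambda^2$ and $\min_FD+\tau/2\le V(F)\le K$, then $J(F)\ge D^*(x)+c_1$ for some $x\in F$.

*Proof.* Write $f=f_F$, $h=h_F$ and $\varepsilon=\Lambda^{-1/4}$. Let $S_0=\{y\in\Gamma:Th(y)\le\varepsilon\}$. Then

$$J(F)\ge\int_{\Gamma\setminus S_0}f-o(1).\tag{6.2}$$

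If $|S_0|\le\tau/4$, then $J(F)\ge\min_FD+\tau/5$ and we are done. So assume $|S_0|>\tau/4$. On $S_0$ we have $Tf=D-Th\ge a-\varepsilon$. Since $\int Tf\le K$, it follows that $|S_0|\le2K/a$.

**Step 1: discarding the tail of $\phi$.** Let $\Psi_>=\Psi\,\mathbf 1\{|z|\ge\Lambda\}$. By Lemma 2.1(a), $\int_{S_0}\Psi_>*f\le C\Lambda^{-1/2}$. So the set

$$S=\{y\in S_0:\Psi_>*f(y)\le\varepsilon\}$$

satisfies $|S_0\setminus S|=o(1)$. For $y\in S$ we have

$$\int_{|z|\ge\Lambda}\phi(z)\mathbf 1_\Gamma(y+z)\,dz\le Th(y)+\Psi_>*f(y)\le2\varepsilon,\tag{6.3}$$

$$\int_{B(y,\Lambda)}f\ge Tf(y)-\varepsilon\ge a/2.\tag{6.4}$$

**Step 2: localising.** By (6.4), a subset of $S$ with pairwise distances greater than $2\Lambda$ has at most $2K/a$ elements. So $S$ is covered by at most $2K/a$ closed balls of radius $2\Lambda$ centred in $S$.

Call two points of $S$ equivalent if they are joined by a chain in $S$ with steps of length at most $2\Lambda$. There are at most $2K/a$ classes, each of diameter at most $C\Lambda$. Let $S'$ be a class of largest volume, so that $c\le|S'|\le C$. Put

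$$\Omega=\Gamma\cap\bigcup_{y\in S'}B(y,\Lambda).$$

Then $\Omega\cap S=S'$.

**Step 3: a comparison point.** Fix $y^0\in S'$ and assume $y^0\in[0,\ell/2]^d$. Let $x^*\in\Gamma$ be the coordinatewise infimum of $S'$, so that $|x^*-y^0|\le C\Lambda$. Put

$$\phi^*(z)=\phi(z)\,\mathbf 1\{|z|<\Lambda,\ x^*+z\in\Gamma\},\qquad m^*=\int\phi^* .$$

If $x^*+z\in\Gamma$ but $y^0+z\notin\Gamma$, then $z_i\in(\ell-y^0_i,\ell-x_i^*]$ for some $i$. Such points $z$ have $|z|\ge\ell/2$ and lie in $d$ slabs of width $C\Lambda$. By Lemma 2.1(c), their $\Psi$-mass is at most $C(\Lambda/\ell)^{1/2}=o(1)$. Together with (6.3) at $y^0$, this gives

$$m^*\ge D(x^*)-o(1).\tag{6.5}$$

If $y\in S'$ and $\phi^*(z)>0$, then $0\le x_i^*+z_i\le y_i+z_i\le\ell/2+C\Lambda$ for all $i$. So $y+z\in\Omega$. Since $Th\le\varepsilon$ on $S'$,

$$\iint\mathbf 1_{S'}(y)\,\phi^*(z)\,(f\mathbf 1_\Omega)(y+z)\,dz\,dy\ge|S'|(m^*-\varepsilon).\tag{6.6}$$

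**Step 4: rearranging.** The Riesz inequality [7, Theorem 3.7] says that the left side of (6.6) does not decrease when the three functions are replaced by their symmetric decreasing rearrangements.

All three functions take values in $[0,1]$, and a convolution of symmetric decreasing functions is symmetric decreasing. So the integral also does not decrease when we then replace each function in turn by the indicator of the centred ball with the same integral [7, Theorem 1.14].

Let $B_1,B_2,B_3$ be these balls, with volumes $|S'|$, $m^*$, $\int_\Omega f$ and radii $b_1,b_2,b_3$. We obtain

$$\big|\{(y,z)\in B_1\times B_2:y+z\notin B_3\}\big|\le\varepsilon|S'|=o(1).$$

The radii $b_1,b_2$ lie between positive constants. If $b_3\le b_1+b_2-\gamma$ with $0<\gamma\le\min(b_1,b_2)$, then the set above contains the product of the caps $\{y\in B_1:y_1>b_1-\gamma/2\}$ and $\{z\in B_2:z_1>b_2-\gamma/2\}$. This product has volume at least $c\gamma^{2d}$.

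Hence $b_3\ge b_1+b_2-o(1)$. Since $d\ge2$,

$$\int_\Omega f\ge\big(|S'|^{1/d}+(m^*)^{1/d}\big)^d-o(1)\ge|S'|+m^*+c .$$

By (6.2) and (6.5),

$$J(F)\ge\int_\Omega f-|S'|-|S_0\setminus S|-o(1)\ge D(x^*)+c/2 .$$

**Step 5: $x^*$ is close to $F$.** We have $a/2\le Tf(y^0)\le\sum_{x\in F}H(x,y^0)$. So some $x\in F$ has $H(x,y^0)\ge a/(2\Lambda^2)$. By Lemma 2.1(b), $|x-y^0|\le C\Lambda^4$. Thus $|x-x^*|\le\Lambda^5$, and $D(x^*)\ge D^*(x)$. ∎

### 6.3 Proof of Proposition 6.1

We divide the small components into four types, assigning each to the first type that applies.

**Type 1: $\mathcal C$ contains a corner point.** We always have $V(\mathcal C(x))\ge a$. If $V(\mathcal C(x))\le K$, Corollary 4.2 gives $\mathcal D(\Gamma)\ge c$ for $f=f_{\mathcal C(x)}$. By (4.3), $\mathbb P[V(\mathcal C(x))\le K]\le e^{K-c\Lambda}$. So the expected number of this type is at most $C\Lambda e^{-c\Lambda}\le n^{-c}$.

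**Type 2: $\#\mathcal C>\Lambda^2$.** By (3.2) and (2.1), the expected number is at most

$$n\exp\big(1-\Lambda^2+(e-1)K\Lambda\big)\le1/n.$$

**Type 3: $V(\mathcal C)\le\min_{\mathcal C}D+\tau/2$.** Let $x\in\mathcal C$ minimise $D$, and let $y\in\mathcal C\setminus\{x\}$ maximise $t=\Delta(x,y)$. By (2.3), $V(\mathcal C)\ge D(x)+t/2$, so $t\le\tau$. All other vertices of $\mathcal C$ lie in $Y_t(x)$, which has volume at most $t/4$. By the Mecke formula and (6.1), the expected number is at most

$$\Lambda^2\int_{x\text{ not corner}}\int_{Y_\tau(x)}\sum_{q\ge0}\frac{(\Lambda\Delta(x,y)/4)^q}{q!}\,e^{-\Lambda D(x)-\Lambda\Delta(x,y)/2}\,dy\,dx\le\frac{CI_1}{\Lambda}.$$

**Type 4: all others.** Lemma 6.3 applies to these components. By (3.1) with $w\equiv\sqrt\Lambda$,

$$\mathbb P\big[J(\mathcal C(x))\ge D^*(x)+c_1,\ V(\mathcal C(x))\le K\big]\le e^{-\Lambda D^*(x)-c_1\Lambda+K\sqrt\Lambda}.$$

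By Lemma 2.1(c), $\Lambda D\le\Lambda D^*(x)+C$ within distance $\Lambda^{-2}$ of a point attaining $D^*(x)$. Hence

$$e^{-\Lambda D^*(x)}\le C\Lambda^{2d}\int_{\Gamma\cap B(x,2\Lambda^5)}e^{-\Lambda D}.$$

Integrating gives $\Lambda\int_\Gamma e^{-\Lambda D^*}\le C\Lambda^{7d}I_1$. So the expected number of this type is at most $C\Lambda^{7d}e^{-c_1\Lambda+K\sqrt\Lambda}I_1\le I_1/\Lambda$. ∎

## 7. Low vertices and separating sets

In this section $W$ counts the low vertices of $G(\mathcal P)$. Put

$$p(x)=\mathbb P[\mathrm{Po}(\Lambda D(x))<k],\qquad I=\Lambda\int_\Gamma p=\mathbb EW=I_{n,k}(\phi).$$

Since $D\ge a$, we have $\sup p\le n^{-c}$ and $I\ge c\Lambda^{k-1}I_1$. Let $p_2(x,y)$ be the probability that added points $x$ and $y$ each have fewer than $k$ neighbours in $\mathcal P$.

**Lemma 7.1.** Let $\chi:\Gamma^2\to[0,1]$ be symmetric and measurable, with $\int\chi(x,y)\,dy\le\Lambda$ for all $x$. Then

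$$\Lambda^2\iint\chi\,p_2\le CI/\Lambda+n^{-c}.$$

*Proof.* At the cost of a factor 2, restrict to $D(x)\le D(y)$. The number of points adjacent to $y$ but not to $x$ is independent of the number adjacent to $x$. It is Poisson with mean $\Lambda(D(y)-H(x,y))\ge\Lambda\Delta(x,y)/2$. Therefore

$$p_2(x,y)\le Cp(x)e^{-\Lambda\Delta(x,y)/4}.$$

For non-corner $x$, (6.1) gives

$$\int\chi(x,y)e^{-\Lambda\Delta(x,y)/4}dy\le C\Lambda^{-2}+\Lambda e^{-\Lambda\tau/4}\le C\Lambda^{-2}.$$

Corner points $x$ contribute at most $C\Lambda^3\sup p$ in total. ∎

**Lemma 7.2.** $d_{TV}(W,\mathrm{Po}(I))\le C/\Lambda$.

*Proof.* We first bound $\mathbb EW(W-1)\le\Lambda^2\iint p_2$. The numbers $N_x,N_y,N_{xy}$ of points adjacent to $x$ only, to $y$ only, and to both are independent. Also $N_{xy}\sim\mathrm{Po}(\Lambda H(x,y))$. Thus $p(x)\ge\mathbb P[N_x<k]e^{-\Lambda H(x,y)}$, and similarly for $y$. It follows that

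$$p_2(x,y)\le e^{2\Lambda H(x,y)}p(x)p(y).$$

Where $\Lambda H\le1$ we have $e^{2\Lambda H}\le1+7\Lambda H$, so these pairs contribute at most $I^2+7\Lambda^2I\sup p$. For the other pairs, apply Lemma 7.1 with $\chi=\mathbf 1\{\Lambda H>1\}\le\Lambda H$. This gives

$$\mathbb EW(W-1)\le I^2+CI/\Lambda+n^{-c}.\tag{7.1}$$

We use the following form of Stein's method [12, Theorem 3.1]. Suppose that, for each $x$, $W$ is coupled with a variable $W_x$ such that $1+W_x$ is distributed as the number of low vertices of $G(\mathcal P\cup\{x\})$ given that $x$ is low. Then

$$d_{TV}(W,\mathrm{Po}(I))\le\min(1,I^{-1})\,\Lambda\int_\Gamma p(x)\,\mathbb E|W_x-W|\,dx .$$

Let $M$ be the number of neighbours of $x$ in $\mathcal P$. Using only $M$ and independent randomness, choose $M'\le M$ with the law of $M$ conditioned on $M<k$. Delete $M-M'$ uniformly chosen neighbours of $x$, and let $W_x$ count the low vertices other than $x$ in the resulting graph. The neighbours and non-neighbours of $x$ are independent Poisson processes, so $W_x$ has the required law.

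A low vertex of $G(\mathcal P)$ that is not adjacent to $x$ survives and stays low. Hence $\mathbb E(W-W_x)_+\le\Lambda\sup p$. Also $\Lambda\int p(x)\,\mathbb EW_x\,dx=\mathbb EW(W-1)$ by the Mecke formula. Therefore

$$\Lambda\int p(x)\,\mathbb E|W_x-W|\,dx\le\mathbb EW(W-1)-I^2+2I\Lambda\sup p .$$

Now apply (7.1). ∎

Let $\mathcal E$ be the event that deleting some set of fewer than $k$ vertices from $G(\mathcal P)$ leaves at least two components of order at least two. If $W=0$, no such deletion leaves an isolated vertex. So if $W=0$, $\mathcal P\ne\emptyset$ and $\mathcal E$ fails, then $G(\mathcal P)$ is $k$-connected.

**Proposition 7.3.** $\mathbb P[\mathcal E]\le CI/\Lambda+n^{-c}$, and $\mathbb P[\mathcal E\cap\{W=0\}]\le C/\Lambda$.

*Proof.* Call $(\mathcal C,Z)$ an *obstruction* if $Z\subset\mathcal P$, $\#Z<k$, $\mathcal C$ is a small component of $G(\mathcal P)-Z$, and every vertex of $Z$ has a neighbour in $\mathcal C$.

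By the Mecke formula and Proposition 5.1, the probability that some deletion of fewer than $k$ vertices leaves two components with $V>K$ is at most $\sum_{j<k}n^{j-k-1}\le kn^{-2}$. Outside this event, $\mathcal E$ produces a small component $\mathcal C$ of some $G(\mathcal P)-Z$. Removing from $Z$ the vertices with no neighbour in $\mathcal C$ gives an obstruction.

Apply the Mecke formula to $Z$, and then Proposition 6.1. The expected number of obstructions is

$$\mathbb E\sum_{\mathcal C\text{ small}}\ \sum_{j<k}\frac{(\Lambda V(\mathcal C))^j}{j!}\le C\Lambda^{k-1}\big(I_1/\Lambda+n^{-c}\big)\le CI/\Lambda+n^{-c}.\tag{7.2}$$

This proves the first bound.

If $I>\Lambda$, the second bound follows from Lemma 7.2. So assume $I\le\Lambda$. We count obstructions on the event $\{W=0\}$, applying the Mecke formula to all of $\mathcal C\cup Z$.

Fix the positions of these added points and the edges among them. The only remaining requirement for an obstruction is that $\mathcal C$ have no neighbour in $\mathcal P$. Conditioning on this is equivalent to deleting the neighbours of $\mathcal C$ from an unconditioned copy of $G(\mathcal P)$.

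A low vertex of that copy with no neighbour in $\mathcal C\cup Z$ survives and stays low. The expected number of its low vertices that do have such a neighbour is at most $\Lambda(K+k)\sup p$. By Lemma 7.2, the conditional probability of having no low vertex is therefore at most $e^{-I}+C/\Lambda$. With (7.2),

$$\mathbb P[\mathcal E\cap\{W=0\}]\le kn^{-2}+\big(CI/\Lambda+n^{-c}\big)\big(e^{-I}+C/\Lambda\big)\le C/\Lambda .\qquad∎$$

## 8. Proofs of Theorems 1 and 2

We return to $n$ points in the unit cube. Put

$$\lambda(\phi)=n\int_{|x|\le\sqrt d}\phi,\qquad L=(\log n)^{3/2},\qquad\varepsilon_n=Ln^{-1/3}.$$

By (1.2), $\eta nm\le\lambda(\phi)\le nm$. The bound $D\ge a$ did not use (2.1), so

$$\lambda(\phi)\ge L\quad\Longrightarrow\quad I_{n,k}(\phi)\le Cne^{-aL/2}\le1/n.\tag{8.1}$$

**The coupling.** Suppose $\lambda(\phi)\le L$, and write $I=I_{n,k}(\phi)$. Let $n'=n-n^{2/3}$. Let $N\sim\mathrm{Po}(n')$ and $\tilde N\sim\mathrm{Po}(2n^{2/3})$ be independent of each other and of everything else. By Chebyshev's inequality, $1\le N\le n\le N+\tilde N$ with probability $1-O(n^{-1/3})$.

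Put $G'=G_N(\phi)$, and call $X_{N+1},\dots,X_{N+\tilde N}$ the *extra points*. The graph $G'$ is the Poisson model with parameter $n'$ and $\Lambda=n'm\le L/\eta$. We use three facts.

1. The mean number of low vertices of $G'$ is $I'=I_{n',k}(\phi)=(1+O(\varepsilon_n))I$. This follows by comparing the Poisson probabilities term by term.
2. Given $G'$, each of its vertices is adjacent to an extra point with probability at most $2\varepsilon_n$.
3. The expected number of extra points with fewer than $k$ neighbours in $G'$ is $2n^{2/3}I'/n'$.

### Proof of Theorem 1

**Case 1: $\lambda(\phi)\le L$ and $I\le n^{1/4}$.** Since $I\ge ne^{-\lambda(\phi)}$, we have $\lambda(\phi)\ge\frac34\log n$. So (2.1) holds for $G'$.

By facts 2 and 3, outside probability $O(n^{1/4}\varepsilon_n)$, every extra point has at least $k$ neighbours in $G'$ and no extra point is adjacent to a low vertex of $G'$. On this event, and when $N\le n\le N+\tilde N$, the graphs $G$ and $G'$ have the same low vertices, and $G$ is $k$-connected whenever $G'$ is.

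Part (a) now follows from Proposition 7.3. Part (c) follows from Lemma 7.2, since $|I-I'|=O(n^{1/4}\varepsilon_n)$. Together they give (b).

**Case 2: $\lambda(\phi)\le L$ and $I>n^{1/4}$.** Let $W_1$ count the isolated vertices of $G'$. Its mean $I_1$ satisfies $I_1\ge cI'/L^{k-1}$. For every $\Lambda>0$, (2.3) gives

$$e^{-\Lambda V(\{x,y\})}-e^{-\Lambda D(x)-\Lambda D(y)}\le\Lambda H(x,y)\,e^{-\Lambda D(x)}.$$

By the Mecke formula, $\operatorname{Var}W_1\le(1+\Lambda^2)I_1$. So $W_1\ge I_1/2$ with probability at least $1-n^{-1/5}$.

By fact 2 and Markov's inequality, at least half of these vertices remain isolated in $G$ with probability $1-O(\varepsilon_n)$. Thus $W\ge I_1/4>n^{1/5}$ with probability $1-O(n^{-1/5})$. This gives (a), (b) and (c).

**Case 3: $\lambda(\phi)>L$.** The function $(L/\lambda(\phi))\phi$ belongs to $\mathcal F_{d,\eta}$. By (8.1) and Case 1, its graph is $k$-connected with probability $1-O(1/\log n)$. That graph is a spanning subgraph of $G$, and $I\le1/n$. This gives (a), (b) and (c). ∎

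### Proof of Theorem 2

A $k$-connected graph has minimum degree at least $k$, so only the converse needs proof.

Write $G_t=G_n(\phi_t)$ and $I(t)=I_{n,k}(\phi_t)$. The function $I(t)$ is continuous and nonincreasing, with $I(0)=n$. If $I(1)\ge\log\log n$, Theorem 1(c) shows that $G_1$, and hence every $G_t$, has a low vertex with probability $1-O(1/\log n)$. In that case we are done.

Otherwise choose $t_0$ with $I(t_0)=\log\log n$. Let $t_1$ be the largest $t\le1$ with $\lambda(\phi_t)\le L$. By (8.1), $t_0\le t_1$. If $t_1<1$, then by (8.1) and Theorem 1, $G_{t_1}$ and all later graphs are $k$-connected with probability $1-O(1/\log n)$. It remains to treat $t\le t_1$.

Use the coupling above with $G'=G_N(\phi_{t_0})$, and let $\mathcal L$ be the set of low vertices of $G'$. Outside probability $C\log\log n/\log n$, we have $N\le n\le N+\tilde N$ and all of the following.

- $\mathcal L\ne\emptyset$, by Lemma 7.2.
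- The event $\mathcal E$ fails for $G'$, by Proposition 7.3.
- No two vertices of $\mathcal L$ are adjacent at time $t_1$. This follows from the Mecke formula and Lemma 7.1, with $\chi$ equal to $\phi_{t_1}$ in the scaling of $\phi_{t_0}$. Here $\int\chi(x,y)\,dy\le L/\lambda(\phi_{t_0})\le\Lambda$.
- Every extra point has at least $k$ neighbours in $G'$ at time $t_0$, and no neighbour in $\mathcal L$ at time $t_1$. This follows from facts 2 and 3; fact 2 also holds for adjacency at time $t_1$, since $\lambda(\phi_{t_1})\le L$.

On this event, $G_t$ has a low vertex for every $t\le t_0$. Suppose that $t_0\le t\le t_1$ and $G_t$ has minimum degree at least $k$. Let $Z$ be any set of fewer than $k$ vertices.

The vertices of $G'$ outside $\mathcal L\cup Z$ are not isolated in $G'-Z$. Since $\mathcal E$ fails, they all lie in one component. Each vertex of $\mathcal L$ has at least $k$ neighbours in $G_t$, all of them in $G'-\mathcal L$, so it has a neighbour in that component. Each remaining vertex of $G_t$ is an extra point, so it has a neighbour in $G'-Z$. Thus $G_t-Z$ is connected. ∎

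## 9. Proof of Proposition 3

**(i)** Let $\varepsilon=n^{-1/d}$ and

$$\phi(x)=\mathbf 1\{|x|\le2\varepsilon\ \text{ or }\ |x|>\sqrt d/2+\varepsilon\}.$$

The numbers of points in finitely many disjoint regions of volume proportional to $1/n$ converge to independent Poisson variables. So the following all hold with probability bounded away from zero:

- exactly two points lie within $3\sqrt d\,\varepsilon$ of the centre of the cube;
- both of them lie within $\varepsilon$ of the centre;
- every corner has a point within distance $\varepsilon$.

The two central points then form a component. Any other point has displacement $u$ from the centre with $|u|>3\sqrt d\,\varepsilon$. Its distance from the farthest corner is at least

$$d^{-1/2}\sum_i\big(\tfrac12+|u_i|\big)>\sqrt d/2+3\varepsilon,$$

so it has a neighbour near that corner. The graph is therefore disconnected and has no isolated vertex.

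**(ii)** Let $d=2$ and $\phi=\mathbf 1\{|x|\le r\}$, with $r$ chosen so that $I_{n-1,1}(\phi)=1$. Then $nr^2$ has order $\log n$, and $\phi\in\mathcal F_{2,1}$. Put $\delta=1/(10nr)\le r$. Since $n\pi((r+\delta)^2-r^2)\le1$, the value of $I_{n-1,1}$ at radius $r+\delta$ lies in $[e^{-1},1]$.

Consider the first $n-1$ points. By Theorem 1(c), there is exactly one isolated vertex at radius $r$ with probability $e^{-1}+o(1)$. By the same result, the probability of having an isolated vertex at radius $r$ but none at radius $r+\delta$ is at most $\exp(-e^{-1})-e^{-1}+o(1)$. By [11, Proposition 6.1], the non-isolated vertices at radius $r$ form one component with probability $1-o(1)$.

So, with probability at least $2e^{-1}-\exp(-e^{-1})-o(1)>0.04$, one of these points is at distance more than $r+\delta$ from all the others, and the others form a connected graph. Given this, $X_n$ falls within $\delta$ of that point with probability at least $\pi\delta^2/4$. Then $G_n(\phi)$ consists of two components, of orders $2$ and $n-2$, with $X_n$ in the smaller one.

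By exchangeability, $G_n(\phi)$ consists of two components of these orders with probability at least $(n/2)\,c\,\delta^2\ge c/\log n$. ∎
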